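\documentclass[3p,number,sort&compress]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newproof{proof}{Proof}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}_q}

\begin{document}
\begin{frontmatter}
\title{A Variable Exponent Hardy Space Without the Approximation Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H^{p(\cdot)}$ be the Hardy space built upon the variable Lebesgue space
$L^{p(\cdot)}$ over the unit circle. We construct a continuous exponent $p$,
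arbitrarily close to a given constant $p_0\in(1,\infty)$, for which
$H^{p(\cdot)}$ fails the compact approximation property. Thus a separable
reflexive abstract Hardy space may have no Schauder basis and no linear
polynomial approximation scheme. Our exponent satisfies the log-H\"older
condition up to a power of $\log\log(1/\delta)$. In the opposite direction, we
show that a loss of order $o(\log\log\log(1/\delta))$ in this condition does
not destroy the bounded approximation property.
\end{abstract}
\end{frontmatter}

\section{Introduction}
Denote by $m$ the Lebesgue measure on the unit circle $\T$, normalized by
$m(\T)=1$, and by $\|\cdot\|_r$ the norm of $L^r:=L^r(\T,m)$. The Fourier
coefficients of $f\in L^1$ are
\[
\widehat f(n):=\int_\T f(t)t^{-n}\,dm(t),\quad n\in\Z.
\]
Every Banach function space $X$ over $\T$ (see \cite[Chap.~1]{BS88}) gives rise
to the abstract Hardy space
\[
H[X]:=\big\{f\in X\ :\ \widehat f(n)=0\ \mbox{ whenever }\ n<0\big\}.
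\]
Taking $X=L^r$, one gets the classical space $H^r$. We are concerned with
another standard choice. For a continuous function $p:\T\to(1,\infty)$, the
variable Lebesgue space $L^{p(\cdot)}$ is determined by the norm
\[
\|f\|_{p(\cdot)}:=\inf\left\{\lambda>0\ :\
\int_\T|f(t)/\lambda|^{p(t)}\,dm(t)\le 1\right\}.
\]
It is a separable reflexive Banach function space (see \cite[Chap.~2]{CF13}).
We put
\[
H^{p(\cdot)}:=H[L^{p(\cdot)}],
\qquad
\omega_p(\delta):=\sup\{|p(t)-p(t')|\ :\ |t-t'|\le\delta\}.
\]

A Banach space has the approximation property (AP) if its identity operator is
a limit of finite rank operators, uniformly on compact sets. Allowing compact
operators here, one gets the weaker compact approximation property (CAP). If the
approximating operators can be chosen uniformly bounded, one speaks of the
bounded versions of these properties, the BAP and the BCAP. The first space
without the AP was constructed by Enflo \cite{E73}. Szankowski found a Banach
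lattice without the AP \cite{Sz76} and proved that the space of bounded
operators on $\ell^2$ fails it \cite{Sz81}. According to a very recent preprint
of Liu and Shen \cite{LS26}, the nonseparable space $H^\infty=H[L^\infty]$
also fails the AP (see \cite{P26} for further results in this direction).

For separable $X$, the known results point the other way. Analytic polynomials
are always dense in $H[X]$ \cite[Theorem~1.5]{KS17}. Karlovych and Shargorodsky
\cite[Theorem~1.3]{KS23} proved that $H[X]$ has the BCAP if $X$ is a weighted
version of a separable translation-invariant space, and that the dual of $H[X]$
has it too if $X$ is in addition reflexive. Variable Lebesgue spaces are not
translation-invariant. Nevertheless, under the log-H\"older condition
\begin{equation}\label{eq:log-Holder}
\omega_p(\delta)=O\left(\frac{1}{\log(1/\delta)}\right),\quad\delta\to 0,
\end{equation}
the trigonometric system is a basis in $L^{p(\cdot)}$ \cite{Sh07}, whence the
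monomials form a basis in $H^{p(\cdot)}$. More information on these spaces and
on their bases can be found in \cite{CC18,KM26}. Without
\eqref{eq:log-Holder}, classical operators may be unbounded on $L^{p(\cdot)}$
(see, e.g., \cite{PR01}). This does not exclude other methods of approximation.
For instance, the Fej\'er means diverge in some weighted $L^1$ spaces
\cite[Theorem~1.4]{KS17}, although the corresponding Hardy spaces have the BCAP.

These results leave open whether $H[X]$ has the AP, or at least the CAP, for
every separable Banach function space $X$. We answer this question in the
negative, already for variable Lebesgue spaces whose exponents barely violate
\eqref{eq:log-Holder}.

\begin{theorem}[Main result]\label{th:main}
For every $p_0\in(1,\infty)$ there is a number $b>0$ with the following
property. For every $\eps>0$ there exists a continuous exponent
$p:\T\to(1,\infty)$ such that
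\begin{enumerate}
\item[{\rm(a)}]
$|p-p_0|\le\eps$ on $\T$ and $m\{t\in\T:p(t)\ne p_0\}\le\eps$;
\item[{\rm(b)}]
$\displaystyle\omega_p(\delta)=
O\left(\frac{(\log\log(1/\delta))^b}{\log(1/\delta)}\right)$ as $\delta\to0$;
\item[{\rm(c)}]
neither $H^{p(\cdot)}$ nor its dual has the compact approximation property.
\end{enumerate}
\end{theorem}

The value $p_0=2$ is allowed. To the best of our knowledge, no separable
abstract Hardy space without the AP was previously known. In particular,
Theorem~\ref{th:main} shows that translation invariance cannot be dropped from
either part of \cite[Theorem~1.3]{KS23}.

A linear polynomial approximation scheme is a sequence of bounded linear
operators that take values in the polynomials and converge strongly to the
identity. By Baire's theorem, such operators have finite rank. So we obtain the
following.

\begin{corollary}\label{co:main}
If $p$ is as in Theorem~\ref{th:main}, then $H^{p(\cdot)}$ has no Schauder
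basis. It admits no linear polynomial approximation scheme, although analytic
polynomials are dense in it.
\end{corollary}

Mashreghi and Ransford \cite[Corollary~1.4]{MR20} obtained a space of
holomorphic functions with the latter property from an abstract Banach space
without the BAP. Corollary~\ref{co:main} exhibits this behaviour within a
standard scale of function spaces.

The double logarithm in Theorem~\ref{th:main}(b) cannot be replaced by a
function growing arbitrarily slowly.

\begin{theorem}\label{th:positive}
Let $p:\T\to(1,\infty)$ satisfy
\[
\omega_p(\delta)=o\left(\frac{\log\log\log(1/\delta)}{\log(1/\delta)}\right),
\quad\delta\to0.
\]
Then there are trigonometric polynomials $k_n$ such that
$\|f*k_n-f\|_{p(\cdot)}\to0$ for all $f\in L^{p(\cdot)}$. Consequently,
$H^{p(\cdot)}$ has the BAP.
\end{theorem}

We do not know the exact threshold between Theorems~\ref{th:main}
and~\ref{th:positive}.

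The proof of Theorem~\ref{th:main} uses Enflo's scheme \cite{E73} of comparing
successive traces. The device of estimating one trace through several
expansions in localized Walsh functions comes from Szankowski \cite{Sz76}. We
also use the structure of Hardy martingales \cite{G88}, lacunary substitutions
as in Bourgain \cite{B83}, and quenching functions of the
Carleman-Goluzin-Krylov type \cite{GK33}. The results of \cite{LS26,P26} are not
used. The specific difficulty is that a variable exponent leaves little
freedom. On sets of measure $e^{-\tau}$, it acts as the weight $e^{\tau v}$,
where $v=1/p_0-1/p$. Hence only positive powers of a single weight are
available, and high powers become available only after a trace has been
localized to very small sets. We show that powers of size $(\log K)^{O(1)}$ of a
suitable weight suffice to localize a trace to sets of measure $2^{-K}$. This
gain makes an iteration possible.

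Section~\ref{sec:preliminaries} contains auxiliary facts on variable Lebesgue
spaces, tensors, and analytic functions. In Section~\ref{sec:block}, we
construct the weight just mentioned on the torus $\T^5$. In
Section~\ref{sec:proof}, we transfer a sequence of such weights to the circle
and prove Theorem~\ref{th:main}. Section~\ref{sec:positive} is devoted to
Theorem~\ref{th:positive}.

\section{Preliminaries}\label{sec:preliminaries}
In Sections~\ref{sec:preliminaries}--\ref{sec:proof}, the number
$p_0\in(1,\infty)$ is fixed and
\[
p_0':=p_0/(p_0-1),\qquad q:=2\max\{p_0,p_0'\}.
\]
The letters $C$ and $c$ stand for positive constants that depend only on $p_0$
and may change from line to line. We write $\D$ for the open unit disk, $\I_E$
for the indicator of a set $E$, and $H_0^\infty$ for the set of functions in
$H^\infty$ with mean zero. The distance in $L^q$ is denoted by $\dist$.

\subsection{Norms of localized functions}
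We will consider exponents given by
\begin{equation}\label{eq:exponent}
1/p=1/p_0-v,\qquad 1/p'=1/p_0'+v,
\end{equation}
where $v$ is real, continuous, and $|v|\le1/q$. Then $1<p,p'\le q$. Young's
inequality gives
\begin{equation}\label{eq:Holder}
\|fg\|_1\le 2\|f\|_{p(\cdot)}\|g\|_{p'(\cdot)}.
\end{equation}

\begin{lemma}\label{le:localized}
Let $\T$ be partitioned into sets $A$ of equal measure $e^{-\tau}$. Suppose that
$\Phi,\Psi\in L^q$ are nonnegative and
\[
|f_A|\le\I_Ae^{-\tau v}\Phi,\qquad |g_A|\le\I_Ae^{\tau v}\Psi.
\]
Then
\begin{equation}\label{eq:localized}
\|f_A\|_{p(\cdot)}\le 2m(A)^{1/p_0-1/q}\|\I_A\Phi\|_q,
\qquad
\|g_A\|_{p'(\cdot)}\le 2m(A)^{1/p_0'-1/q}\|\I_A\Psi\|_q,
\end{equation}
and
$\sum_A\|f_A\|_{p(\cdot)}\|g_A\|_{p'(\cdot)}\le4\|\Phi\|_q\|\Psi\|_q$.
\end{lemma}
\begin{proof}
To prove the first inequality, we may assume that $\int_A\Phi^q\,dm=m(A)$. Since
$e^{-\tau v}=m(A)^{1/p_0-1/p}$, we have
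\[
\int_\T\left(\frac{|f_A|}{2m(A)^{1/p_0}}\right)^{p}dm
\le\frac1{m(A)}\int_A\left(\frac\Phi2\right)^pdm
\le\frac1{2m(A)}\int_A(1+\Phi^q)\,dm=1.
\]
The second inequality is proved in the same way. Multiplying them and applying
H\"older's inequality to the sum over $A$, we get the last assertion.
\qed
\end{proof}

The case $\tau=0$ shows that $\|f\|_{p(\cdot)}\le2\|f\|_q$ and
$\|f\|_{p'(\cdot)}\le2\|f\|_q$.

\subsection{A criterion for the failure of the CAP}
Let $E$ be a Banach space. We denote the norm of the projective tensor product
$E\widehat\otimes E^*$ by $\|\cdot\|_\wedge$. A tensor
$\beta=\sum_ix_i\otimes x_i^*$ acts on bounded operators on $E$ by
$\beta(T):=\sum_ix_i^*(Tx_i)$, and $|\beta(T)|\le\|\beta\|_\wedge\|T\|$. The
next fact is standard.

\begin{lemma}\label{le:criterion}
Let $E$ be reflexive. Suppose that $\beta\in E\widehat\otimes E^*$ vanishes on
all compact operators and $\beta(I)\ne0$. Then $E$ and $E^*$ fail the CAP.
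\end{lemma}
\begin{proof}
One can choose a representation of $\beta$ with $x_i\to0$ and
$\sum_i\|x_i^*\|\le1$. Then $|\beta(I)|\le\sup_i\|x_i-Tx_i\|$ for every compact
$T$, and the set $\{x_i\}\cup\{0\}$ is compact. By reflexivity, the same argument
applies to $\sum_ix_i^*\otimes x_i\in E^*\widehat\otimes E^{**}$.
\qed
\end{proof}

\subsection{Two outer functions}
\begin{lemma}\label{le:outer}
Let $J\subset\T$ be an arc of measure $\gamma\in(0,1/2]$ and let $y\ge1$. There
are functions $O$ and $\varphi$, analytic in a neighborhood of $\overline\D$,
such that
\begin{enumerate}
\item[{\rm(a)}]
$O(0)=1$, $|O|\le e^{-y}$ on $\T\setminus J$, and
$|O|+|O'|\le\exp(Cy/\gamma^2)$ on $\overline\D$;
\item[{\rm(b)}]
$|\varphi|\le1$ and $|\varphi'|\le Cy/\gamma$ on $\overline\D$,
$|\varphi|\le e^{-y}$ on $J$, and $\|1-\varphi\|_q^q\le Cy\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $J$ is centered at $1$. Put $h_r(\xi):=(1+r\xi)/(1-r\xi)$, so
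that $\re h_r=(1-r^2)|1-r\xi|^{-2}$ on $\T$.

(a) If $r=1-\gamma^2/4$, then $|1-r\xi|\ge\gamma$ and $\re h_r\le1/2$ on
$\T\setminus J$. Take $O:=\exp(2y(h_r-1))$.

(b) If $r=1-\gamma$, then $|1-r\xi|\le5\gamma$ and $\re h_r\ge1/(25\gamma)$ on
$J$. Take $\varphi:=\exp(-25y\gamma h_r)$. It remains to note that
$|1-\varphi|\le 2$ and $\|1-\varphi\|_2^2\le2(1-\varphi(0))\le50y\gamma$.
\qed
\end{proof}

\subsection{A large family of analytic functions with non-nested ranges}
\begin{lemma}\label{le:shapes}
Let $0<\eta\le1/4$ and $n\in\N$. There are functions $G$ and $G_a$,
$a\in\{0,1\}^n$, in the disk algebra, an arc $E$ with $m(E)\le2\eta$, and a
number $d\in[cn^{-4},1]$ with the following properties.
\begin{enumerate}
\item[{\rm(a)}]
The functions $G$ and $G_a$ are bounded by $1$ and are H\"older continuous of
order $1/2$ on $\T$ with constant $C/\eta$.
\item[{\rm(b)}]
Let $U=G+\rho G_a$ with $0\le\rho\le1$. Then $\re U\le0$ on $\overline\D$ and
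$\re U=0$ on $\T\setminus E$. The function $e^U-e^{-\eta}$ has a simple zero at
the origin, has no other zeros in $\overline\D$, and satisfies
$|e^U-e^{-\eta}|\ge c\eta$ on $\T$.
\item[{\rm(c)}]
If $a\ne a'$, then there are a point $\alpha\in\C$ and an arc $J\subset E$ with
$m(J)\ge c\eta d^2$ such that
\[
|e^{G+G_a}-\alpha|\ge4d\quad\mbox{on }\overline\D,
\qquad
|e^{G+G_{a'}}-\alpha|\le d\quad\mbox{on }J.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\zeta=G(\xi)$ be the conformal map of $\D$ onto the half-disk
$\{|\zeta|<1,\ \re\zeta<0\}$ defined by
\begin{equation}\label{eq:G}
\zeta-\frac1\zeta=\left(\frac1\eta-\eta\right)\frac{1+\xi}{1-\xi}.
\end{equation}
Then $G(0)=-\eta$. With respect to $m$, the imaginary part of the right-hand
side of \eqref{eq:G} has the Cauchy distribution with scale $1/\eta-\eta$. For
$\zeta=e^{i\vartheta}$, the left-hand side equals $2i\sin\vartheta$. Hence the
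preimage $E$ of the left semicircle has measure at most $2\eta$, and a subarc of
length $x$ of this semicircle has a preimage of measure at least $c\eta x^2$.
Put
\[
\pi_a(\zeta):=\zeta(\zeta^2-\eta^2)\sum_{i=1}^na_i\zeta^{2i},
\qquad L:=10n^2,\qquad\theta:=\frac1{2L^2},\qquad G_a:=\theta\,\pi_a\circ G.
\]
Clearly, $|\pi_a|\le L$ and $|\pi_a'|\le L$ on $\overline\D$. We will also use
that the exponential function is bi-Lipschitz on the disk $\{|\zeta|\le2\}$.

(a) The map $G$ corresponding to $\eta=1/4$ has only square root singularities
on $\T$. The general map is its composition with an automorphism of $\D$ whose
derivative is bounded by $1/\eta$. This implies (a).

(b) The polynomial $\pi_a$ maps the imaginary axis into itself and vanishes at
$-\eta$. Since $\theta L\le1/2$, it follows that $|\re G_a|\le|\re G|/2$ and
$|G_a|\le|G+\eta|/2$. Moreover, $|G+\eta|\ge\eta$ on $\T$. These inequalities
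imply (b).

(c) The polynomial $(\pi_{a'}(\zeta)-\pi_a(\zeta))/\zeta$ is even, vanishes at
the origin, and has leading coefficient $\pm1$. So its real part $h$ on $\T$ has
mean zero and has a Fourier coefficient of modulus $1/2$. The nonnegative
function $\max h-h$ has mean $\max h$, whence $\max h\ge1/2$. As $h$ is even,
there is a point $\zeta_1$ of the closed left semicircle such that
\[
\re\big[\overline\zeta_1(\pi_{a'}(\zeta_1)-\pi_a(\zeta_1))\big]\ge1/2.
\]
Put $F_a(\zeta):=\zeta+\theta\pi_a(\zeta)$. For $|\zeta|\le1$,
\[
\re\big[\overline\zeta_1(F_a(\zeta)-F_a(\zeta_1))\big]
\le-\frac{|\zeta-\zeta_1|^2}2+\theta L|\zeta-\zeta_1|
\le\frac{\theta^2L^2}2=\frac\theta4.
\]
Therefore $|F_{a'}(\zeta_1)-F_a(\zeta)|\ge\theta/4$ on $\overline\D$. Take
$\alpha:=\exp F_{a'}(\zeta_1)$ and $d:=c\theta$ with a small absolute constant
$c$. For $J$, take the preimage of a subarc of the semicircle that contains
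$\zeta_1$ and has length $d/(2e^2)$.
\qed
\end{proof}

\subsection{Functions of $t$ and $t^N$}
A Borel function $\Phi(t,\xi)$ on $\T^2$ will be called $\Lambda$-regular if
$|\Phi|\le\Lambda$ and
\[
\int_\T\sup_{\xi\in\T}|\Phi(te^{i\vartheta},\xi)-\Phi(t,\xi)|\,dm(t)
\le\Lambda|\vartheta|^{1/2},\quad\vartheta\in[-\pi,\pi].
\]
This definition applies, in particular, to functions of $t$ alone. The product
of a $\Lambda$-regular and a $\Lambda'$-regular function is
$2\Lambda\Lambda'$-regular.

\begin{lemma}\label{le:Fejer}
If $\Phi$ is $\Lambda$-regular and $\Phi(t,\cdot)\in H_0^\infty$ for every
$t\in\T$, then
\[
\dist\big(\Phi(t,t^N),H_0^\infty\big)\le C\Lambda N^{-1/(2q)},\quad N\in\N.
\]
\end{lemma}
\begin{proof}
Let $\Phi_N$ be the Fej\'er mean of $\Phi$ of degree $N-1$ in the first
variable. It has the form $\sum_{|j|<N}t^jh_j(\xi)$ with $h_j\in H_0^\infty$.
Hence $\Phi_N(t,t^N)\in H_0^\infty$. The integral of $|\vartheta|^{1/2}$ against
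the Fej\'er kernel is at most $CN^{-1/2}$. So the difference
$\Phi(t,t^N)-\Phi_N(t,t^N)$ has $L^1$ norm at most $C\Lambda N^{-1/2}$. It is
also bounded by $2\Lambda$, and the estimate in $L^q$ follows.
\qed
\end{proof}

\section{Localization of a trace on the torus $\T^5$}\label{sec:block}
In this section $K$ is an integer, always assumed to be sufficiently large, and
$\ell:=\log K$. A quantity is called moderate if it does not exceed
$\exp(\ell^C)$. Thus a moderate quantity is eventually smaller than
$\exp(\sqrt K/2)$.

\subsection{Functions and kernels}
The arcs of level $r$ are the sets
$\{e^{2\pi i\vartheta}:j2^{-r}\le\vartheta<(j+1)2^{-r}\}$. A box is a product of
five arcs of level $2K$. For a function $f$ on $\T^5$, let $[f]$ be the supremum
of $|f(z)-f(z')|/|z-z'|^{1/2}$ over distinct points lying in a common box. The
functions with finite norm
\[
\|f\|_\cV:=\sup|f|+4^{-K}[f]
\]
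form a Banach algebra $\cV$. Indicators of unions of boxes have norm at most
one.

For $l=1,\dots,5$, let $\cA_l$ consist of those $f\in\cV$ that depend only on
$z_1,\dots,z_l$ and belong to $H_0^\infty$ as functions of $z_l$ for all
$z_1,\dots,z_{l-1}$. The set $\cA_l$ is closed under products and under
multiplication by elements of $\cV$ depending only on $z_1,\dots,z_{l-1}$.
Therefore
\[
\cA:=\cA_1+\dots+\cA_5
\]
is an ideal of the algebra $\cA^+:=\C+\cA$. The components of $f\in\cA^+$ in
$\C,\cA_1,\dots,\cA_5$ are recovered by integrating out the last variables, so
their norms do not exceed $2\|f\|_\cV$.

A kernel is a function on $\T^5\times\T^5$ of the form
\begin{equation}\label{eq:kernel}
D=\sum_if_i\otimes g_i,\qquad\sum_i\|f_i\|_\cV\|g_i\|_\cV<\infty,
\end{equation}
where $(f\otimes g)(z,w):=f(z)g(w)$. We use two norms, both submultiplicative
with respect to the pointwise product and possibly infinite. The norm $\|D\|_+$
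is the infimum of the sums in \eqref{eq:kernel} over representations with
$f_i\in\cA^+$. The norm $\|D\|$ is defined likewise, requiring only that $f_i$
belong to $H^\infty$ as a function of $z_5$. Obviously, $\|D\|\le\|D\|_+$.

A kernel is called coarse if it does not depend on $z_5$ and $w_5$. Integrating
out these variables, we may then assume that $f_i$ and $g_i$ do not depend on
them either.

Let $x_1,\dots,x_K:\T\to\{-1,1\}$ be the Rademacher functions, $x_j$ being
constant on the arcs of level $j$. Put
\begin{equation}\label{eq:Delta}
\Delta_0:=1,\qquad
\Delta_j(z,w):=\prod_{i=1}^j\frac{1+x_i(z_2)x_i(w_2)}2,\quad 1\le j\le K.
\end{equation}
The kernel $\Delta_j$ equals one if $z_2$ and $w_2$ lie in the same arc of level
$j$, and equals zero otherwise. It is a convex combination of kernels
$x(z_2)x(w_2)$, where $x$ is a Walsh function.

\subsection{The cost of a kernel}
Suppose that a real function $u$ on $\T^5$ and a number $M>0$ are given. A pair
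$(f,g)\in\cV\times\cV$ is called null if $g\in\cA$. Such a pair has cost zero. A
pair is called admissible if $f\in\cA^+$ and
\begin{equation}\label{eq:admissible}
|f(z)|\le e^{-su(z)}\Phi(z_l),\qquad|g(w)|\le e^{su(w)}\Psi(w_{l'}),
\qquad z,w\in\T^5,
\end{equation}
for some $s\in[0,M]$, some indices $l,l'$, and some nonnegative Borel functions
$\Phi,\Psi$ on $\T$. In this case we assign to it the cost
$\|\Phi\|_q\|\Psi\|_q$. Put
\[
|D|_u:=\inf\sum_i\Big(\operatorname{cost}(f_i,g_i)
+e^{-\sqrt K}\|f_i\|_\cV\|g_i\|_\cV\Big),
\]
the infimum being taken over all representations \eqref{eq:kernel} by null and
admissible pairs. This quantity is homogeneous and subadditive.

The reader may think of $f\otimes g$ as the functional $T\mapsto\int(Tf)g$ on
operators acting on analytic functions. Null pairs give the zero functional.
Admissible pairs are controlled by the norm of $T$ with respect to the weight
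$e^{su}$. The term with $e^{-\sqrt K}$ will pay for the passage from $\T^5$ to
$\T$. The goal of this section is the following result.

\begin{theorem}\label{th:block}
There is a constant $b_0\ge1$ such that for every sufficiently large $K$ and for
$M=\ell^{b_0}$ one can find a continuous function $u:\T^5\to[-2,3]$ and a kernel
$B$ with the following properties.
\begin{enumerate}
\item[{\rm(a)}]
One has $\|u\|_\cV\le4$. There are arcs $E_1,E_5$ of measure at most
$C\ell^{-2}$ such that $u(z)=0$ whenever $z_1\notin E_1$ and $z_5\notin E_5$.
\item[{\rm(b)}]
One has $B=\Delta_KB$, and $B$ is a finite convex combination of kernels
$f\otimes g$ such that
\[
\|f\|_\cV,\|g\|_\cV\le e^{\sqrt K},\qquad|g|\le1,\qquad
|f|\le e^{-su},\quad|g|\le e^{su}\quad\mbox{for all }s\ge M,
\]
and $hf\in\cA$ for every $h\in\cV$ depending only on $z_2$.
\item[{\rm(c)}]
$|1-B|_u\le C\ell^{-2}$.
\end{enumerate}
\end{theorem}

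\subsection{Construction of the function $u$}
Put
\[
\eta:=\ell^{-2q},\qquad k:=\lceil5\ell\rceil,\qquad\delta:=e^{-2\ell^2},
\qquad X(z):=\sum_{j=1}^Kx_j(z_2)z_4^j.
\]
Let $z^*$ be obtained from $z\in\T^5$ by replacing each coordinate with the
initial point of its arc of level $K$. Partition $\C^3$ into congruent cubes of
diameter $\delta$. Their nonempty preimages under the map
$z\mapsto(z_3^*,z_4^*,X(z^*))$ will be called cells. There are at most
$(CK/\delta)^6$ cells. So we can denote them by $\Omega_a$, using distinct labels
$a\in\{0,1\}^n$ with
\[
n\le C\ell^2.
\]
Let $a(z)$ be the label of the cell containing $z$. On each cell, the
oscillations of $z_3$, $z_4$, and $X$ do not exceed $2\delta$. The coarse kernel
\[
\Gamma:=\sum_a\I_{\Omega_a}\otimes\I_{\Omega_a}
=\prod_{i=1}^n\frac{1+(-1)^{a_i(z)}(-1)^{a_i(w)}}2
\]
satisfies $\|\Gamma\|\le1$. If $h\in\cV$ does not depend on $z_5$ and has
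oscillation at most $y$ on each cell, then
\begin{equation}\label{eq:oscillation}
\|\Gamma\cdot(h\otimes1-1\otimes h)\|\le2\big(y+4^{-K}[h]\big).
\end{equation}
Indeed, the left-hand side does not change if we subtract from $h$ one of its
values on each cell.

Let $Z_0$ be the union of the arcs of level $2K$ adjacent to the endpoints of
the arcs of level $K$. Then $m(Z_0)=2^{1-K}$. Let $\rho_0$ be the continuous
function that vanishes at those endpoints, equals one off $Z_0$, and is linear
on each arc of level $2K$. Apply Lemma~\ref{le:shapes} with our $\eta$ and $n$,
and put
\[
U(z):=G(z_5)+\rho_0(z_2)\rho_0(z_3)\rho_0(z_4)G_{a(z)}(z_5),
\qquad R:=e^U,\qquad W:=R-e^{-\eta}.
\]
Thus the range of $U$ as a function of $z_5$ records the cell containing $z$.
The function $U$ is continuous, $-2\le\re U\le0$, and $[U]\le C2^K$. Further,
$\re U(z)=0$ for $z_5\notin E_5$, where $E_5\supset E$ is an arc composed of
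arcs of level $2K$ with $m(E_5)\le3\eta$. We also have
\[
W\in\cA_5,\qquad c\eta\le|W|\le2,\qquad(e^\eta R)^s-1\in\cA_5\quad(s\in\Z).
\]
Note that $[R^s]\le|s|e^{2|s|}[U]$ and $[1/h]\le[h]/\inf|h|^2$. Hence the
$\cV$-norms of $1/W$ and of $R^s$ with $|s|\le\ell^C$ exceed their uniform norms
by at most $2^{-K/2}$.

Consider the kernel
\[
\Theta:=1-(1-W\otimes W^{-1})^k
=\sum_{j=1}^k(-1)^{j+1}\binom kjW^j\otimes W^{-j}.
\]
Since every term contains the factor $W(z)\in\cA_5$, for every kernel $D$ we have
\begin{equation}\label{eq:Theta}
\|\Theta D\|_+\le(1+C/\eta)^k\|D\|\le e^{\ell^2}\|D\|.
\end{equation}

For each pair $a\ne a'$, take $\alpha$ and $J$ from Lemma~\ref{le:shapes}(c).
Shrinking $J$ by at most a half, we may assume that it is composed of arcs of
level $2K$. Let $O$ be given by Lemma~\ref{le:outer}(a) for this arc and
$y=\ell^3$, and put
\begin{equation}\label{eq:psi}
\psi:=1-(1-O)^{k+1}.
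\end{equation}
Since $m(J)\ge\ell^{-C}$, the functions $\psi$ and $\psi'$ have moderate bounds
independent of $a,a'$. Fix a constant $b_1\ge3$ such that
$\|\psi(w_5)\|_\cV\le\exp(\ell^{b_1})$, and put
\[
N:=\left\lceil\frac\ell{\eta d}\right\rceil,\qquad
\kappa:=\lceil3\ell^{b_1}\rceil,\qquad S:=\kappa N.
\]

Choose concentric arcs $E_0\subset E_1$, composed of arcs of level $2K$, such
that
\[
\frac\eta{2S}\le m(E_0)\le\frac\eta S,\qquad m(E_1)=2m(E_0).
\]
Let $h_0$ be the continuous function equal to one on $E_0$, equal to zero off
$E_1$, and linear on the two remaining arcs. We define
\[
u(z):=\re U(z)+3h_0(z_1).
\]
This function satisfies Theorem~\ref{th:block}(a), and
\begin{equation}\label{eq:u-signs}
u\ge1\ \mbox{ if }z_1\in E_0,\qquad
u\le0\ \mbox{ if }z_1\notin E_1,\qquad
u\ge0\ \mbox{ if }z_5\notin E_5.
\end{equation}
Apply Lemma~\ref{le:outer} with $y=3S$. Let $O_0$ be the function from part~(a)
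for the arc $E_0$, and let $\varphi$ be the function from part~(b) for the arc
$E_1$. We regard both as functions of the first variable. The numbers $S$ and
$\log\|O_0\|_\infty$ are bounded by powers of $\ell$. So we can fix $b_0$ such
that
\begin{equation}\label{eq:M}
M=\ell^{b_0}\ge3S+\log\|O_0\|_\infty\ge3S.
\end{equation}

\subsection{Averaging over powers of the weight}
Put
\[
\sigma:=R^{-1}\otimes R,\qquad
\chi:=\varphi(z_1)\left(\frac{1+\sigma+\dots+\sigma^{N-1}}N\right)^\kappa.
\]
Thus $\chi$ is a convex combination of the kernels $\varphi\sigma^s$ with
integers $0\le s\le S$.

We say that a kernel $D$ is negligible if it has a representation
\eqref{eq:kernel} by null pairs for which the sum in \eqref{eq:kernel} is
moderate. In this case $|D|_u\le\exp(-\sqrt K/2)$. The kernel $\chi D$ is then
also negligible, because $R^s\cA\subset\cA$.

\begin{lemma}\label{le:averaging}
For every kernel $D$ and every integer $j\in[0,\kappa]$,
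\[
|\chi(1-\sigma)^jD|_u\le2(2/N)^j\|D\|_+.
\]
\end{lemma}
\begin{proof}
We have
\[
\chi(1-\sigma)^j=\varphi\left(\frac{1-\sigma^N}N\right)^j
\left(\frac{1+\dots+\sigma^{N-1}}N\right)^{\kappa-j}
=\sum_{s=0}^Sc_s\varphi\sigma^s,\qquad\sum_s|c_s|\le(2/N)^j.
\]
Since $|\varphi|\le1$ on $\T$ and $|\varphi|\le e^{-3S}$ on $E_1$,
\begin{equation}\label{eq:basic-bounds}
|\varphi R^{-s}|\le e^{-su},\qquad|R^s|\le e^{su},\qquad0\le s\le S.
\end{equation}
So, for $f\in\cA^+$ and $g\in\cV$, the pair $(\varphi R^{-s}f,R^sg)$ is
admissible with cost at most $\|f\|_\cV\|g\|_\cV$. It remains to observe that
$e^{-\sqrt K}\|\varphi R^{-s}\|_\cV\|R^s\|_\cV\le1$.
\qed
\end{proof}

\begin{lemma}\label{le:Theta}
If $\|D\|_+\le K^3$, then $|\chi(1-\Theta)D|_u\le1/K$.
\end{lemma}
\begin{proof}
Since $W(w)-W(z)=(\sigma-1)R(z)$, we have
$1-\Theta=(\sigma-1)^k(R\otimes W^{-1})^k$. As $k\le\kappa$,
Lemma~\ref{le:averaging} yields
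\[
|\chi(1-\Theta)D|_u\le2\left(\frac C{N\eta}\right)^kK^3
\le2e^{-k}K^3\le\frac1K.
\]
This is the required estimate.
\qed
\end{proof}

\subsection{Separation of different cells}
\begin{lemma}\label{le:cells}
If $D$ is coarse and $\|D\|\le K^3$, then $|\chi\Theta(1-\Gamma)D|_u\le1/K$.
\end{lemma}
\begin{proof}
Fix $a\ne a'$ and put
$D_0:=\Theta\cdot(\I_{\Omega_a}\otimes\I_{\Omega_{a'}})D$. There are at most
$4^n\le\exp(C\ell^2)$ such pairs, so it suffices to prove that
\begin{equation}\label{eq:cells-goal}
|\chi D_0|_u\le4\exp(-\ell^3/2).
\end{equation}
By \eqref{eq:Theta}, for every kernel $D'$,
\begin{equation}\label{eq:D0}
\|D_0D'\|_+\le K^3e^{\ell^2}\|D'\|.
\end{equation}
Let $\alpha,J,O,\psi$ be associated with $a,a'$ as in \eqref{eq:psi}, and let
$\Omega:=\{z\in\T^5:z_2,z_3,z_4\notin Z_0\}$. Regarding $\psi$ and $\I_J$ as
functions of $w_5$, write
\begin{equation}\label{eq:four-terms}
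1=(1-\psi)+\psi\I_{\T\setminus J}
+\psi\I_J(1-\I_\Omega\otimes\I_\Omega)+\psi\I_J(\I_\Omega\otimes\I_\Omega).
\end{equation}
We multiply the four terms by $\chi D_0$ and estimate them in turn.

\emph{The first term.} As a function of $w_5$, the function
$1-\psi=(1-O)^{k+1}$ has a zero of order at least $k+1$ at the origin. The only
zero of $W$ is a simple zero at the same point. Hence $(1-\psi)W^{-j}\in\cA_5$
for $1\le j\le k$. Since $D$ is coarse, $\chi D_0(1-\psi)$ is negligible.

\emph{The second term.} We have
$\|\psi\I_{\T\setminus J}\|_\cV\le Cke^{-\ell^3}$. By
Lemma~\ref{le:averaging} with $j=0$ and \eqref{eq:D0}, this term contributes at
most $CkK^3e^{\ell^2-\ell^3}$.

\emph{The third term.} The kernel $1-\I_\Omega\otimes\I_\Omega$ is a sum of six
coarse products of indicators. Each of them contains the factor $\I_{Z_0}$
evaluated at one of $z_2,z_3,z_4,w_2,w_3,w_4$. Expand $\chi D_0\psi\I_J$ into
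admissible pairs as in the proof of Lemma~\ref{le:averaging}. Their first
members can be taken in $\cA_5$, and so they stay in $\cA_5$ after
multiplication by these indicators. Keeping the factor $\I_{Z_0}$ in $\Phi$ or
$\Psi$ in \eqref{eq:admissible}, we see that this term contributes at most a
moderate multiple of $m(Z_0)^{1/q}+e^{-\sqrt K}$.

\emph{The fourth term.} Put
\[
f_0:=\I_{\Omega_a\cap\Omega},\qquad
g_0:=\I_{\Omega_{a'}\cap\Omega}\I_J,\qquad
f:=\frac{f_0}{R-\alpha},\qquad g:=(R-\alpha)g_0,
\]
where $f=0$ off $\Omega_a\cap\Omega$. By Lemma~\ref{le:shapes}(c), the function
$f$ belongs to $H^\infty$ in $z_5$, and
\[
\|f\|_\cV\le\frac1{3d},\qquad\|g\|_\cV\le\frac{3d}2.
\]
Therefore the kernel
\[
L:=(Rf\otimes g_0)\sum_{j=0}^\infty(f\otimes g)^j
\]
satisfies $\|L\|\le1/d$. It equals $R(z)/(R(z)-R(w))$ where $f_0\otimes g_0=1$,
and it vanishes elsewhere. Thus $f_0\otimes g_0=(1-\sigma)L$. Being an
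indicator, this kernel also equals $(1-\sigma)^\kappa L^\kappa$. By
Lemma~\ref{le:averaging} with $j=\kappa$ and \eqref{eq:D0}, the fourth term
contributes at most
\[
2\left(\frac2{Nd}\right)^\kappa K^3e^{\ell^2}\exp(\ell^{b_1})
\le2K^3\exp(\ell^2+\ell^{b_1}-\kappa)\le\exp(-\ell^{b_1}).
\]

Each of the four contributions is at most $\exp(-\ell^3/2)$, and
\eqref{eq:cells-goal} follows.
\qed
\end{proof}

\subsection{Recovering $K$ binary digits from a cell}
A cell is described by only $O(\ell^2)$ binary digits. Analyticity in the fourth
variable nevertheless allows us to recover all of $x_1(z_2),\dots,x_K(z_2)$.

\begin{lemma}\label{le:digits}
One has $|\chi(1-z_3\overline w_3\Delta_K)|_u\le7/K$.
\end{lemma}
\begin{proof}
Suppose that a kernel $D$ is coarse and
\begin{equation}\label{eq:digits-1}
\|D\|_+\le K^3,\qquad\|\Gamma D\|\le CK^3\delta.
\end{equation}
Write $D=(1-\Theta)D+\Theta(1-\Gamma)D+\Theta\Gamma D$. By
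Lemmas~\ref{le:averaging}--\ref{le:cells} and \eqref{eq:Theta},
\begin{equation}\label{eq:digits-2}
|\chi D|_u\le\frac2K+CK^3e^{\ell^2}\delta\le\frac3K.
\end{equation}
In view of \eqref{eq:oscillation}, the kernel
$D_1:=1-z_3\overline w_3=\overline w_3(w_3-z_3)$ satisfies \eqref{eq:digits-1}.

Now put
\[
Y:=\sum_{i=1}^K\big(x_i(z_2)-x_i(w_2)\big)w_4^i,\qquad
Q:=\frac12\sum_{j=1}^K\Delta_{j-1}\,x_j(z_2)\,w_4^{-j},\qquad
D_2:=z_3\overline w_3QY.
\]
Expanding $D_2$ with the aid of \eqref{eq:Delta}, we obtain pairs whose first
members have the form $z_3h(z_2)\in\cA_3$. This gives $\|D_2\|_+\le2K^2$.
Further,
\[
Y=X(z)-X(w)-\sum_{i=1}^Kx_i(z_2)(z_4^i-w_4^i),
\]
and the oscillation of $z_4^i$ on a cell is at most $2i\delta$. So
$\|\Gamma Y\|\le CK^2\delta$ by \eqref{eq:oscillation}. Since $\|Q\|\le K$, the
kernel $D_2$ also satisfies \eqref{eq:digits-1}.

Let us multiply out $QY$. The terms with $i<j$ vanish, because
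$x_i(z_2)=x_i(w_2)$ wherever $\Delta_{j-1}\ne0$. The term with $i=j$ equals
\[
\frac12\Delta_{j-1}\big(1-x_j(z_2)x_j(w_2)\big)=\Delta_{j-1}-\Delta_j,
\]
so these terms add up to $1-\Delta_K$. In the terms with $i>j$, the dependence
on $w$ has the form $h(w_2)w_4^{i-j}$. Such functions belong to $\cA_4$ and
remain there after multiplication by $\overline w_3$. Thus
\[
1-z_3\overline w_3\Delta_K-D_1-D_2=z_3\overline w_3(1-\Delta_K-QY)
\]
is negligible. It remains to apply \eqref{eq:digits-2} to $D_1$ and $D_2$.
\qed
\end{proof}

\subsection{Removal of the averaging}
Here we use the short arc $E_0$, on which $u$ is large.

\begin{lemma}\label{le:removal}
One has $|1-\chi|_u\le C\ell^{-2}$.
\end{lemma}
\begin{proof}
All functions in this proof have moderate $\cV$-norms, so we only need to
estimate costs. The pair $(1-\varphi,1)$ is admissible with $s=0$. By
Lemma~\ref{le:outer}(b), its cost is at most
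$C(Sm(E_1))^{1/q}\le C\eta^{1/q}=C\ell^{-2}$.

By convexity, it remains to estimate $\varphi-\varphi\sigma^j$ for
$0\le j\le S$. We have
\[
\varphi-\varphi\sigma^j
=h\otimes1+\varphi(e^\eta R)^{-j}\otimes\big(1-(e^\eta R)^j\big),
\qquad h:=\varphi\big(1-(e^\eta R)^{-j}\big).
\]
The second pair is null. Further, $h\in\cA_5$ and $|h|\le2e^{2S}|\varphi|$. The
functions $h_1:=h\I_{E_1}(z_1)$ and $h_2:=h-h_1$ also belong to $\cA_5$. Write
\[
h\otimes1=h_1\otimes1+h_2\otimes(1-O_0)
+h_2\otimes O_0\I_{\T\setminus E_0}+h_2\otimes O_0\I_{E_0},
\]
where all second members are functions of $w_1$. The first and the third pairs
are admissible with $s=0$ and have cost at most $2e^{-S}$. The second pair is
null because $1-O_0\in\cA_1$. Finally, \eqref{eq:u-signs} and \eqref{eq:M} give
\[
|h_2|\le2e^{2S}e^{-Mu},\qquad
|O_0\I_{E_0}|\le\|O_0\|_\infty e^{-M}e^{Mu}\le e^{-3S}e^{Mu}.
\]
So the fourth pair is admissible with $s=M$ and has cost at most $2e^{-S}$.
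Since $S\ge\ell$, the lemma follows.
\qed
\end{proof}

\subsection{Proof of Theorem~\ref{th:block}}
Part (a) has already been noted. Put
\[
B:=\I_{\T\setminus E_1}(z_1)\,\I_{\T\setminus E_5}(w_5)\,
z_3\overline w_3\,\chi\,\Delta_K.
\]
Then $B=\Delta_KB$, and $B$ is a convex combination of kernels $f\otimes g$ with
\[
f=\I_{\T\setminus E_1}(z_1)\varphi(z_1)x(z_2)z_3R^{-j},\qquad
g=\I_{\T\setminus E_5}(w_5)x(w_2)\overline w_3R^j,
\]
where $x$ is a Walsh function and $0\le j\le S$. The $\cV$-norms of $f$ and $g$
are moderate, and $|g|\le1$. By \eqref{eq:basic-bounds}, $|f|\le e^{-ju}$ and
$|g|\le e^{ju}$. By \eqref{eq:u-signs}, we have $u\le0$ where $f\ne0$, and
$u\ge0$ where $g\ne0$. Hence $j$ can be replaced in these inequalities by any
$s\ge M$. If $h\in\cV$ depends only on $z_2$, then
$hf\in\cA_3\cdot\cA^+\subset\cA$. This proves (b).

The difference $z_3\overline w_3\chi\Delta_K-B$ is obtained by multiplying
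$z_3\overline w_3\chi\Delta_K$ by
\[
\I_{E_1}(z_1)+\I_{\T\setminus E_1}(z_1)\I_{E_5}(w_5).
\]
The same expansion and \eqref{eq:basic-bounds}, with $\Phi=\I_{E_1}$ for the
first summand and $\Psi=\I_{E_5}$ for the second, give
\[
|z_3\overline w_3\chi\Delta_K-B|_u
\le m(E_1)^{1/q}+m(E_5)^{1/q}+e^{-\sqrt K/2}\le C\ell^{-2}.
\]
Together with Lemmas~\ref{le:digits} and~\ref{le:removal}, this proves (c).
\qed

\section{Proof of the main result}\label{sec:proof}
\subsection{Construction of the exponent}
Take a large integer $K_0$ and put
\[
\ell_j:=\log K_j,\quad M_j:=\ell_j^{b_0},\quad
K_{j+1}:=\lceil K_j\ell_j^{b_0+1}\rceil,\quad
\eps_{j+1}:=\frac{2M_{j+1}}{K_j},\qquad j\ge0.
\]
All assertions below hold, uniformly in $j$, once $K_0$ is large enough. The
ratios $\ell_{j+1}/\ell_j$ are close to one, so $K_j/K_{j-1}\ge M_{j+1}$. Also
$\ell_{j+1}\ge\ell_j+1$. Therefore
\begin{equation}\label{eq:parameters}
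\frac{\eps_j}{\eps_{j+1}}\ge M_j\ge6,\qquad
\sqrt{K_j}\le K_{j-1}\quad(j\ge1),\qquad
\sum_{j=1}^\infty\ell_j^{-2}\le\frac1{\ell_0}.
\end{equation}
Let $\cV^{(j)}$ and $\cA^{(j)}$ be the algebras $\cV$ and $\cA$ corresponding to
$K=K_j$, and let $\|\cdot\|_{(j)}$ be the norm of $\cV^{(j)}$. For $j\ge1$, let
$u_j$ and $B_j$ be given by Theorem~\ref{th:block} with $K=K_j$. We also put
$u_0:=0$ and $B_0:=z_3\overline w_3\Delta_{K_0}$. These satisfy
Theorem~\ref{th:block}(b), with $f=x(z_2)z_3$ and $g=\overline f$.

Fix an integer $\lambda\ge20q$ and define
\[
N_{j,l}:=2^{\lambda^lK_j},\qquad
\iota_j(t):=\big(t^{N_{j,1}},\dots,t^{N_{j,5}}\big)\in\T^5,\qquad
v:=\sum_{j=1}^\infty\eps_j\,u_j\circ\iota_j.
\]
The function $v$ is continuous, $|v|\le6\eps_1$, and
$m\{v\ne0\}\le C/\ell_0$ by Theorem~\ref{th:block}(a). Both bounds tend to zero
as $K_0\to\infty$. So the exponent $p$ defined by \eqref{eq:exponent} satisfies
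Theorem~\ref{th:main}(a).

\subsection{The modulus of continuity: proof of Theorem~\ref{th:main}(b)}
Since $u_j$ is continuous, it is H\"older continuous of order $1/2$ with
constant $4^{K_j+1}$ on every closed box. If an arc has length at most
$4^{-K_j}/N_{j,5}$, then it splits into at most six subarcs, each mapped by
$\iota_j$ into a closed box. For longer arcs we use the bound $|u_j|\le3$. Hence
\[
|u_j(\iota_j(t))-u_j(\iota_j(t'))|
\le C\min\big\{1,(\Lambda_j|t-t'|)^{1/2}\big\},
\qquad\Lambda_j:=2^{(\lambda^5+4)K_j}.
\]
Given a small $\delta>0$, let $j\ge1$ be the least index such that
$\delta\ge\Lambda_j^{-2}$. For $1\le i<j$ we have
$(\Lambda_i\delta)^{1/2}\le\delta^{1/4}$. It follows that
\[
\omega_p(\delta)\le C\delta^{1/4}+C\eps_j
\le C\delta^{1/4}+C\frac{(\log K_j)^{2b_0+1}}{K_j}.
\]
Now $K_j\ge c\log(1/\delta)$, and the function $(\log x)^{2b_0+1}/x$ decreases
for large $x$. This proves Theorem~\ref{th:main}(b) with $b=2b_0+1$.
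\qed

\subsection{Passage from the torus to the circle}
\begin{lemma}\label{le:transfer}
Let $j\ge0$ and $h\in\cV^{(j)}$.
\begin{enumerate}
\item[{\rm(a)}]
The function $h\circ\iota_j$ is $C2^{\lambda^5K_j}\|h\|_{(j)}$-regular.
\item[{\rm(b)}]
If $h\in\cA^{(j)}$ and $F$ is a $2^{K_j}$-regular function on $\T$, then
\[
\dist\big(F\cdot(h\circ\iota_j),H_0^\infty\big)\le C2^{-6K_j}\|h\|_{(j)}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We omit the index $j$. The set of $t$ for which $t^{N_i}$ and
$(te^{i\vartheta})^{N_i}$ lie in different arcs of level $2K$ has measure at most
\[
\min\{1,4^KN_i|\vartheta|\}\le2^K(N_i|\vartheta|)^{1/2}.
\]
Off these sets we can use the inequality $[h]\le4^K\|h\|$. Consequently, if we
substitute $z_i=t^{N_i}$ for $i\le l$, then $h$ becomes a
$C4^KN_l^{1/2}\|h\|$-regular function of $t$, and the supremum over the
remaining variables may be taken under the integral sign. For $l=5$ this
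gives~(a).

In (b) we may assume that $h\in\cA_l$ for some $l$. The function
\[
\Phi(t,\xi):=F(t)\,h(t^{N_1},\dots,t^{N_{l-1}},\xi)
\]
is $C2^{(3+\lambda^{l-1}/2)K}\|h\|$-regular and belongs to $H_0^\infty$ in
$\xi$. Since $N_l^{-1/(2q)}\le2^{-10\lambda^{l-1}K}$, the assertion follows from
Lemma~\ref{le:Fejer} with $N=N_l$.
\qed
\end{proof}

Consider the following functions on $\T\times\T$:
\[
\Pi_j(t,t'):=\prod_{i=0}^jB_i(\iota_i(t),\iota_i(t')),\quad j\ge0.
\]
The next lemma says that the localization achieved at step $j-1$ provides all
the weights needed at step~$j$.

\begin{lemma}\label{le:representation}
Let $j\ge1$ and $s\in[0,M_j]$. There are a number $\tau\ge1/\eps_j$ and a
partition of $\T$ into at most $2^{K_{j-1}}$ sets $A$ of measure $e^{-\tau}$
such that $\Pi_{j-1}$ is a convex combination of sums $\sum_AF_A\otimes G_A$
with the following properties:
\begin{enumerate}
\item[{\rm(a)}]
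$|F_A|\le C\I_A\exp(-\tau v+s\,u_j\circ\iota_j)$ and
$|G_A|\le C\I_A\exp(\tau v-s\,u_j\circ\iota_j)$;
\item[{\rm(b)}]
$F_A$ and $G_A$ are $2^{K_j}$-regular, and $|G_A|\le1$;
\item[{\rm(c)}]
$\dist(F_A,H_0^\infty)\le C2^{-5K_{j-1}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $r\in\N$ such that $\tau:=r\log2$ satisfies
\[
s+1\le\tau\eps_j\le s+2.
\]
Since $\tau\le K_{j-1}(M_j+2)/(2M_j)\le K_{j-1}\log2$, we have $r\le K_{j-1}$.
Let $A$ run over the preimages of the arcs of level $r$ under the map
$t\mapsto t^{N_{j-1,2}}$. They have measure $e^{-\tau}$. The equality
$B_{j-1}=\Delta_{K_{j-1}}B_{j-1}$ implies that
\[
\Pi_{j-1}=\sum_A(\I_A\otimes\I_A)\Pi_{j-1}.
\]
Expanding each $B_i$ into the kernels $f_i\otimes g_i$ of
Theorem~\ref{th:block}(b), we get a representation of the required form with
\[
F_A=\I_A\prod_{i=0}^{j-1}f_i\circ\iota_i,\qquad
G_A=\I_A\prod_{i=0}^{j-1}g_i\circ\iota_i.
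\]

(a) By \eqref{eq:parameters}, $\tau\eps_i\ge\eps_i/\eps_j\ge M_i$ for
$1\le i<j$. Hence
\[
|F_A|\le\I_Ae^{-\tau v_j},\qquad|G_A|\le\I_Ae^{\tau v_j},
\qquad\mbox{where}\quad v_j:=\sum_{i=1}^{j-1}\eps_i\,u_i\circ\iota_i.
\]
It remains to note that
\[
|\tau v-\tau v_j-s\,u_j\circ\iota_j|
\le3(\tau\eps_j-s)+3\tau\sum_{i>j}\eps_i
\le6+\frac{6(M_j+2)}{M_j}\le14.
\]

(b) We have $\I_A\cdot(f_{j-1}\circ\iota_{j-1})=h\circ\iota_{j-1}$, where $h$ is
the product of $f_{j-1}$ and the indicator of an arc of level $r$ in the
variable $z_2$. In particular, $\|h\|_{(j-1)}\le\exp\sqrt{K_{j-1}}$. By
Lemma~\ref{le:transfer}(a), the function $F_A$ is $\Lambda$-regular with
\[
\log_2\Lambda\le C(K_0+\dots+K_{j-1})\le CK_{j-1}\le K_j.
\]
The same is true for $G_A$, and $|G_A|\le1$ because $|g_i|\le1$.

(c) For the same reason, the product $\prod_{i<j-1}f_i\circ\iota_i$ is
$2^{K_{j-1}}$-regular. By Theorem~\ref{th:block}(b), the function $h$ belongs to
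$\cA^{(j-1)}$. So (c) follows from Lemma~\ref{le:transfer}(b).
\qed
\end{proof}

\subsection{Comparison of successive traces}
Put $H:=H^{p(\cdot)}$. We identify $g\in L^q$ with the functional
$f\mapsto\int_\T fg\,dm$ on $H$. This functional is zero if $g\in H_0^\infty$.
The Riesz projection $P$ maps $L^q$ boundedly onto $H^q\subset H$. For a function
$D=\sum_if_i\otimes g_i$ on $\T\times\T$ with
$\sum_i\|f_i\|_q\|g_i\|_q<\infty$, put
\[
\langle D\rangle:=\sum_iPf_i\otimes g_i\in H\widehat\otimes H^*.
\]
This tensor does not depend on the representation of $D$. Indeed, $L^q$ has the
AP, so an element of $L^q\widehat\otimes L^q$ is determined by the corresponding
function of two variables (see \cite[Chap.~4]{R02}). From \eqref{eq:Holder} and
the inequality $\|f-Pf\|_q\le C\dist(f,H_0^\infty)$ we get
\begin{align}
\|\langle f\otimes g\rangle\|_\wedge
&\le C\|f\|_q\dist(g,H_0^\infty),\label{eq:tensor-1}\\
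\|\langle f\otimes g\rangle\|_\wedge
&\le2\|f\|_{p(\cdot)}\|g\|_{p'(\cdot)}+C\dist(f,H_0^\infty)\|g\|_q.
\label{eq:tensor-2}
\end{align}
Our traces are the tensors $\beta_j:=\langle\Pi_j\rangle$.

\begin{lemma}\label{le:successive}
For every $j\ge1$, one has $\|\beta_{j-1}-\beta_j\|_\wedge\le C\ell_j^{-2}$.
\end{lemma}
\begin{proof}
We have
\[
(\Pi_{j-1}-\Pi_j)(t,t')=\Pi_{j-1}(t,t')\,(1-B_j)(\iota_j(t),\iota_j(t')).
\]
Let $(f,g)$ be a pair that is null or admissible with respect to $K_j$, $u_j$,
and $M_j$. Put $\widetilde f:=f\circ\iota_j$ and $\widetilde g:=g\circ\iota_j$.
In view of Theorem~\ref{th:block}(c), it suffices to show that
\begin{equation}\label{eq:pair}
\big\|\big\langle\Pi_{j-1}\cdot(\widetilde f\otimes\widetilde g)
\big\rangle\big\|_\wedge
\le C\Big(\operatorname{cost}(f,g)+e^{-\sqrt{K_j}}\|f\|_{(j)}\|g\|_{(j)}\Big).
\end{equation}

Suppose that the pair is null. Apply Lemma~\ref{le:representation} with $s=0$.
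By \eqref{eq:tensor-1} and Lemma~\ref{le:transfer}(b),
\[
\sum_A\|\langle F_A\widetilde f\otimes G_A\widetilde g\rangle\|_\wedge
\le C2^{K_{j-1}}\cdot2^{K_j}\|f\|_{(j)}\cdot2^{-6K_j}\|g\|_{(j)}.
\]
This implies \eqref{eq:pair}.

Suppose now that the pair is admissible, with $s,l,l',\Phi,\Psi$ as in
\eqref{eq:admissible}. Apply Lemma~\ref{le:representation} with this value of
$s$. Then
\[
|F_A\widetilde f|\le C\I_Ae^{-\tau v}\Phi(t^{N_{j,l}}),\qquad
|G_A\widetilde g|\le C\I_Ae^{\tau v}\Psi(t^{N_{j,l'}}).
\]
The maps $t\mapsto t^N$ preserve $m$. So Lemma~\ref{le:localized} gives
\[
\sum_A\|F_A\widetilde f\|_{p(\cdot)}\|G_A\widetilde g\|_{p'(\cdot)}
\le C\|\Phi\|_q\|\Psi\|_q=C\operatorname{cost}(f,g).
\]
The function $f$ is the sum of a constant and an element of $\cA^{(j)}$. Using
Lemma~\ref{le:representation}(c) for the former and Lemma~\ref{le:transfer}(b)
for the latter, we obtain
\[
\sum_A\dist(F_A\widetilde f,H_0^\infty)\|G_A\widetilde g\|_q
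\le C2^{K_{j-1}}\cdot2^{-5K_{j-1}}\|f\|_{(j)}\|g\|_{(j)}.
\]
Since $K_{j-1}\ge\sqrt{K_j}$, the last two estimates and \eqref{eq:tensor-2}
imply \eqref{eq:pair}.
\qed
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}(c)}
By Lemma~\ref{le:successive} and \eqref{eq:parameters}, the sequence $\beta_j$
converges in $H\widehat\otimes H^*$ to a tensor $\beta$ with
$\|\beta-\beta_0\|_\wedge\le C/\ell_0$.

The function $\Pi_0$ is a convex combination of functions $F\otimes\overline F$
with $|F|=1$. By Lemma~\ref{le:transfer}(b), $\|F-PF\|_q\le C2^{-6K_0}$. Hence
$|\beta_0(I)-1|\le C2^{-6K_0}$. It follows that $\beta(I)\ne0$ if $K_0$ is large
enough.

Let $T$ be a compact operator on $H$. Apply Lemma~\ref{le:representation} with
$s=0$ and put
\[
f_A:=m(A)^{-1/p_0}F_A,\qquad g_A:=m(A)^{-1/p_0'}G_A.
\]
Since $F_A\otimes G_A=m(A)f_A\otimes g_A$, the number $\beta_{j-1}(T)$ is a
convex combination of the integrals $\int_\T(TPf_A)g_A\,dm$. By
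\eqref{eq:localized} and Lemma~\ref{le:representation}(a),(c),
\[
\|f_A\|_{p(\cdot)}\le C,\qquad\|g_A\|_{p'(\cdot)}\le C,\qquad
\|f_A-Pf_A\|_q\le C2^{-4K_{j-1}}.
\]
Moreover, \eqref{eq:Holder} gives
\[
\|f_A\|_1\le C\|\I_A\|_{p'(\cdot)}\le Cm(A)^{1/q}\le Ce^{-1/(q\eps_j)}.
\]
Choose any one of the functions $Pf_A$ for each $j$. The resulting sequence is
bounded in the reflexive space $H$ and tends to zero in $L^1$. So it tends to
zero weakly in $H$, and its image under $T$ tends to zero in norm. Choosing for
each $j$ the function with the largest value of $\|TPf_A\|_{p(\cdot)}$, we
conclude that $\beta(T)=\lim_j\beta_{j-1}(T)=0$.

By Lemma~\ref{le:criterion}, the spaces $H$ and $H^*$ fail the CAP.
\qed

\section{A summation method beyond the log-H\"older condition}
\label{sec:positive}
The mean value operators used below need not be uniformly bounded. However, each
of them is badly behaved only on functions whose values lie in a certain range,
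and we average over many operators with disjoint ranges of this kind. A related
relaxation of the log-H\"older condition was found by Zhikov \cite{Z04} in the
problem of density of smooth functions in Sobolev spaces.

\subsection{Mean values of functions with restricted range}
Let $A_nf(t)$ be the mean value of $f$ over the arc of length $e^{-n}$ centered
at $t$, where $n>0$ is real. Put
\[
\varrho(f):=\int_\T|f(t)|^{p(t)}\,dm(t).
\]

\begin{lemma}\label{le:mean}
If $g$ takes values in $\{0\}\cup[1,e^y]$, then
$\varrho(A_ng)\le\exp\big(y\,\omega_p(e^{-n})\big)\varrho(g)$.
\end{lemma}
\begin{proof}
By Jensen's inequality, for every $t\in\T$,
\[
(A_ng(t))^{p(t)}\le A_n\big(g^{p(t)}\big)(t)
\le\exp\big(y\,\omega_p(e^{-n})\big)A_n\big(g^{p(\cdot)}\big)(t).
\]
Integration with respect to $t$ gives the result.
\qed
\end{proof}

\subsection{Proof of Theorem~\ref{th:positive}}
Let $a:=\max\{1,1/(\min p-1)\}$. For an integer $M\ge2$, put
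\[
r:=\lceil e^{aM}\rceil,\qquad n_j:=(aM)^j,\qquad
T_M:=\frac1r\sum_{j=1}^rA_{n_j}.
\]
By hypothesis, $n\,\omega_p(e^{-n})=o(\log\log n)$ as $n\to\infty$. Since
$n_1\to\infty$ and $\log\log n_r=O(M)$, for all large $M$ we have
\begin{equation}\label{eq:positive}
n_j\,\omega_p(e^{-n_j})\le M,\quad j=1,\dots,r.
\end{equation}

Let $f\ge0$ and $\varrho(f)\le1$. For each $j$, write
$f=f_0+f_{j,1}+f_{j,2}+f_{j,3}$, where the summands are the parts of $f$ with
values in
\[
[0,1],\qquad(1,e^{n_j/M}],\qquad(e^{n_j/M},e^{an_j}],\qquad(e^{an_j},\infty),
\]
respectively. Clearly, $A_{n_j}f_0\le1$. Since $f_{j,3}\le e^{-n_j}f^{p(\cdot)}$,
we have $A_{n_j}f_{j,3}\le2\pi$. Lemma~\ref{le:mean} and \eqref{eq:positive}
give
\[
\varrho(A_{n_j}f_{j,1})\le e,\qquad
\varrho(A_{n_j}f_{j,2})\le e^{aM}\varrho(f_{j,2}).
\]
The functions $f_{j,2}$ have disjoint supports, because $an_j=n_{j+1}/M$. By the
convexity of $\varrho$,
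\[
\varrho\left(\frac1r\sum_{j=1}^rA_{n_j}f_{j,2}\right)
\le\frac{e^{aM}}r\sum_{j=1}^r\varrho(f_{j,2})\le1.
\]
Thus $\|T_Mf\|_{p(\cdot)}\le2+e+2\pi$, and the operators $T_M$ with large $M$
are uniformly bounded on $L^{p(\cdot)}$. If $f$ is continuous, then $T_Mf\to f$
uniformly. Continuous functions are dense in $L^{p(\cdot)}$, so $T_M\to I$
strongly.

Each $T_M$ is the convolution with a bounded function. Approximate this function
in $L^{\max p}$ within $1/M$ by a trigonometric polynomial $k_M$. Then
\[
\|T_Mf-f*k_M\|_{p(\cdot)}\le2\|T_Mf-f*k_M\|_{\max p}\le\frac2M\|f\|_1.
\]
Hence $f*k_M\to f$ for all $f\in L^{p(\cdot)}$. The operators $f\mapsto f*k_M$
are uniformly bounded, have finite rank, and map $H^{p(\cdot)}$ into itself.
Therefore $H^{p(\cdot)}$ has the BAP.
\qed

\end{document}
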